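\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dW}{\dot W}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolation of Sobolev spaces on irregular domains]{Interpolation of Sobolev spaces on\\ simply connected and Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of whether the first order Sobolev spaces on an irregular domain $\Omega\subset\R^n$ form an interpolation scale. For the homogeneous spaces we prove that
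$$(\dW^{1,1}(\Omega),\dW^{1,\infty}(\Omega))_{1-1/p,\,p}=\dW^{1,p}(\Omega),\quad 1<p<\infty,$$
on every simply connected planar domain, with constants independent of the domain, and more generally on every Gromov hyperbolic domain in $\R^n$. Complex interpolation is obtained for finite exponents. No extension property, doubling condition or Poincar\'e inequality is assumed. The main tool is a Lipschitz truncation which preserves the gradient, but not the function, outside of a small set. As an application we get a Meyers estimate for the Neumann problem. We also give a criterion for the inhomogeneous spaces. Examples show that interpolation may fail, for all exponents at once, for $W^{1,p}$ on a simply connected planar domain, and for $\dW^{1,p}$ on an infinitely connected planar domain or on a topological ball in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DeVore-Scherer} R. DeVore and K. Scherer computed the $K$-functional between the Sobolev spaces $W^{k,1}$ and $W^{k,\infty}$. For first order derivatives their formula reads
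\begin{equation}\label{DS}
K(t,u;W^{1,1}(\Omega),W^{1,\infty}(\Omega))\sim\int_0^t\big(|u|+|\nabla u|\big)^*(s)\,ds,\quad t>0.
\end{equation}
Here $\Omega$ is $\R^n$ or a Lipschitz domain and $f^*$ is the decreasing rearrangement of $f$. It follows that a linear operator which is bounded on $W^{1,p_0}(\Omega)$ and on $W^{1,p_1}(\Omega)$ is bounded on $W^{1,p}(\Omega)$ for all $p_0<p<p_1$. A proof based on the Whitney extension theorem was given by C. P. Calder\'on and M. Milman \cite{Calderon-Milman}. The result carries over to domains that have one extension operator for all exponents, such as the $(\e,\delta)$-domains of P. Jones \cite{Jones}. The general question of whether Sobolev spaces form an interpolation scale was taken up by N. Badr \cite{Badr}, who gave a positive answer on manifolds and metric spaces that satisfy a doubling condition and Poincar\'e inequalities on balls.

These hypotheses rule out narrow bottlenecks, and none of them is available on a general simply connected planar domain. For such a domain, when it is bounded, P. Koskela and Y. R.-Y. Zhang \cite{Koskela-Zhang} proved that $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$. Together with T. Rajala \cite{KRZ} they extended this to bounded domains of $\R^n$ which are Gromov hyperbolic in the quasihyperbolic metric. Density is a qualitative necessary condition for interpolation. As far as we know, the interpolation problem itself has remained open in both classes of domains.

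Our purpose is to solve it. Let $\dW^{1,p}(\Omega)$ be the space of functions with gradient in $L^p(\Omega)$, modulo constants. We prove that on every Gromov hyperbolic domain
\begin{equation}\label{Kintro}
K(t,u;\dW^{1,1}(\Omega),\dW^{1,\infty}(\Omega))\sim\int_0^t|\nabla u|^*(s)\,ds,\quad t>0.
\end{equation}
For simply connected planar domains the constants are absolute. Thus the spaces $\dW^{1,p}(\Omega)$, $1\leq p\leq\infty$, form a real interpolation scale. We show that they form a complex interpolation scale for $1\le p<\infty$. For the inhomogeneous spaces the answer is different. There is a bounded simply connected planar domain on which $W^{1,p}$ is not an interpolation space between $W^{1,p_0}$ and $W^{1,p_1}$ for any $p_0<p<p_1$. Among Gromov hyperbolic domains of finite measure which support a global Poincar\'e inequality for some finite exponent, formula \eqref{DS} holds exactly when that inequality holds in $L^1$.

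Let us recall the classical argument. Given $u$ on $\R^n$ and $\lambda>0$, the function $u$ is $C\lambda$-Lipschitz on the set where the maximal function of $|\nabla u|$ is at most $\lambda$. By extending it from there one gets a $C\lambda$-Lipschitz function $g$ such that
\begin{equation}\label{classical}
|\{g\neq u\}|\leq\frac{C}{\lambda}\int_{\{|\nabla u|>\lambda/2\}}|\nabla u|\,dx.
\end{equation}
This is the Lipschitz truncation of F.-C. Liu \cite{Liu} and E. Acerbi and N. Fusco \cite{Acerbi-Fusco}. It breaks down if $\Omega$ consists of two rooms joined by a thin passage and $u$ takes very different constant values in the rooms. In that case one has to subtract a constant in one of the rooms, so we ask only that $\{\nabla g\neq\nabla u\}$ be small. The difficulty is that there may be infinitely many bottlenecks, overlapping and at all scales, and the constants have to be chosen without any accumulation of errors. We do this by induction, removing each time a part of the domain that lies behind a farthest bottleneck.

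The geometric input consists of the Gehring--Hayman inequality \cite{Gehring-Hayman} and of a separation property that goes back to S. Buckley and P. Koskela \cite{Buckley-Koskela}. The same two properties are the basis of the density theorem in \cite{KRZ}. We do not treat higher order derivatives, nor the complex method with an infinite exponent.

The plan of the paper is the following. Section \ref{Sec:geometry} contains the definitions and the geometric hypothesis. In Section \ref{Sec:truncation} we construct the truncation (Theorem \ref{Thm:truncation}). Section \ref{Sec:interpolation} is devoted to real and complex interpolation (Theorems \ref{Thm:real} and \ref{Thm:complex}) and to the Neumann problem (Corollary \ref{Cor:Neumann}). In Section \ref{Sec:failure} we prove the criterion for the inhomogeneous spaces (Theorem \ref{Thm:inhomogeneous}) and give the counterexamples (Theorem \ref{Thm:failure}).

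In what follows $\Omega$ is a proper, open and connected subset of $\R^n$, $n\geq2$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $u_E$ for the mean of $u$ over $E$ and $B(x,r)$ for an open Euclidean ball. The letters $C,c$ stand for positive constants that may change from line to line, and $a\sim b$ means $ca\leq b\leq Ca$.

\section{Sobolev spaces and the inner geometry of $\Omega$}\label{Sec:geometry}

For $1\leq p\leq\infty$ let $\dW^{1,p}(\Omega)$ be the space of complex valued $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\nabla u\in L^p(\Omega)$, modulo constants, under the norm $\|\nabla u\|_p$. The gradient identifies it with a closed subspace of $L^p(\Omega;\mathbb{C}^n)$. In particular it is a Banach space, reflexive for $1<p<\infty$. The norm of $W^{1,p}(\Omega)$ is $\|u\|_p+\|\nabla u\|_p$. For a couple of Banach spaces,
$$K(t,u;X_0,X_1)=\inf\{\|u_0\|_{X_0}+t\|u_1\|_{X_1}:u=u_0+u_1\},$$
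with $\inf\emptyset=\infty$. We use the notation and the basic results of \cite{Bergh-Lofstrom} for the real spaces $(X_0,X_1)_{\theta,q}$ and the complex spaces $[X_0,X_1]_\theta$.

Put $\delta(x)=\dist(x,\partial\Omega)$. The inner distance $\rho(x,y)$ is the infimum of the lengths of the curves that join $x$ and $y$ in $\Omega$. It agrees locally with the Euclidean distance. The inner ball
$$D(z,r)=\{x\in\Omega:\rho(x,z)\leq r\}$$
is relatively closed in $\Omega$, so the components of $\Omega\setminus D(z,r)$ are open and path connected. Clearly $|D(z,r)|\leq C_nr^n$ and
\begin{equation}\label{deltaball}
\delta(w)\leq\delta(z)+r,\quad\hbox{for}~w\in D(z,r).
\end{equation}
If every curve from $x$ to $y$ in $\Omega$ meets $D(z,r)$, then the triangle inequality gives
\begin{equation}\label{through}
\rho(x,y)\geq\rho(x,z)+\rho(z,y)-2r.
\end{equation}

\begin{definition}
Let $A\geq1$. We say that $\Omega$ satisfies $(H_A)$ if any two points $x,y\in\Omega$ can be joined by a rectifiable curve $\gamma$ in $\Omega$ such that
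\begin{enumerate}[(i)]
\item the length of $\gamma$ is at most $A\rho(x,y)$;
\item for each $z\in\gamma$, every curve from $x$ to $y$ in $\Omega$ meets $D(z,A\delta(z))$.
\end{enumerate}
\end{definition}

Recall that $\Omega$ is \emph{Gromov hyperbolic} if the geodesic triangles of the quasihyperbolic metric $|dx|/\delta(x)$ are uniformly thin. The next result is due to M. Bonk, J. Heinonen and P. Koskela \cite{BHK} and to Z. Balogh and S. Buckley \cite{Balogh-Buckley}.

\begin{theorem}[Geometry of Gromov hyperbolic domains]\label{Thm:BB}
A domain $\Omega$ is Gromov hyperbolic if and only if its quasihyperbolic geodesics satisfy {\rm(i)} and {\rm(ii)} for some $A$. The constant $A$ can be taken to depend only on $n$ and on the hyperbolicity constant.
\end{theorem}

On a simply connected planar domain the quasihyperbolic and the Poincar\'e metrics are comparable, by the Koebe theorem. Hence all these domains satisfy $(H_A)$ with one absolute constant $A$. In any dimension, the quasiconformal images of a ball, or of a uniform domain, are Gromov hyperbolic, see \cite{BHK}. Theorem \ref{Thm:BB} serves only to identify these examples. Our proofs use nothing but $(H_A)$.

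We shall also use McShane's theorem: a real $L$-Lipschitz function on a subset of a metric space has an $L$-Lipschitz extension to the whole space.

\section{Lipschitz truncation of gradients}\label{Sec:truncation}

\begin{theorem}[Truncation]\label{Thm:truncation}
Let $\Omega$ satisfy $(H_A)$. For every $u\in W^{1,1}_{\rm loc}(\Omega)$ and every $\lambda>0$ there is a locally Lipschitz function $g$ on $\Omega$ such that
\begin{equation}\label{truncation}
\|\nabla g\|_\infty\leq C\lambda,\qquad|\{\nabla g\neq\nabla u\}|\leq\frac{C}{\lambda}\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx,
\end{equation}
where $C$ depends only on $n$ and $A$. If $u$ is real, so is $g$.
\end{theorem}

The proof takes up this section. By treating the real and imaginary parts separately and by homogeneity, we may assume that $u$ is real and $\lambda=1$. Put
$$f=|\nabla u|\chi_{\{|\nabla u|>1\}},\quad\hbox{so that}\quad|\nabla u|\leq1+f.$$
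We may suppose that $f\in L^1(\Omega)$, since otherwise $g=0$ works. At its Lebesgue points, $u$ is defined as the limit of its averages.

\subsection{The good set}

We say that $z\in\Omega$ is \emph{heavy} if
$$\int_{B(z,\delta(z)/2)}f\,dx>\delta(z)^n,$$
and we then write $r_z=A\delta(z)$. Notice that
\begin{equation}\label{radii}
\delta(z)\leq r_z\leq A\|f\|_1^{1/n}.
\end{equation}

\begin{lemma}\label{Lem:good}
There is a measurable set $G\subset\Omega$ with $|\Omega\setminus G|\leq C_{n,A}\|f\|_1$ such that each $x\in G$ is a Lebesgue point of $u$ and satisfies
\begin{equation}\label{good1}
\int_{B(x,r)}f\,dy\leq r^n,\quad\hbox{for}~0<r\leq\delta(x),
\end{equation}
and
\begin{equation}\label{good2}
\rho(x,z)>16r_z,\quad\hbox{for every heavy point}~z.
\end{equation}
\end{lemma}

\begin{proof}
By the weak type inequality for the Hardy--Littlewood maximal function, \eqref{good1} fails on a set of measure at most $C_n\|f\|_1$. The inner balls $D(z,16r_z)$, with $z$ heavy, have bounded radii by \eqref{radii}. The $5r$-covering lemma in the metric space $(\Omega,\rho)$ gives a disjoint subfamily $D(z_j,16r_{z_j})$ such that the balls $D(z_j,80r_{z_j})$ cover all of them. The Euclidean balls $B(z_j,\delta(z_j)/2)$ are then disjoint as well. So the subfamily is countable, and
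$$\sum_j|D(z_j,80r_{z_j})|\leq C_{n,A}\sum_j\delta(z_j)^n\leq C_{n,A}\|f\|_1.$$
We obtain $G$ by removing from $\Omega$ these sets and the non-Lebesgue points of $u$.
\end{proof}

We say that a heavy point $z$ \emph{separates} $x,y\in G$ if $x$ and $y$ lie in different components of $\Omega\setminus D(z,r_z)$. Two points of $G$ are \emph{linked} if no heavy point separates them.

\begin{lemma}\label{Lem:linked}
There is $L=L(n,A)$ such that $|u(x)-u(y)|\leq L\rho(x,y)$ whenever $x,y\in G$ are linked.
\end{lemma}

\begin{proof}
The Poincar\'e inequality on Euclidean balls and \eqref{good1} give, by the usual telescoping sum,
\begin{equation}\label{telescope}
|u(x)-u_{B(x,r)}|\leq C_nr,\quad x\in G,~0<r\leq\delta(x)/2.
\end{equation}
Let $r=|x-y|>0$ and assume that $\delta(x)\geq\delta(y)$. If $r\leq\delta(x)/4$, we apply \eqref{telescope} to the balls $B(y,r)\subset B(x,2r)$ and compare the two averages by the Poincar\'e inequality on the larger ball. This gives $|u(x)-u(y)|\leq C_nr\leq C_n\rho(x,y)$.

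Suppose now that $r>\delta(x)/4$. Let $\gamma$ be the curve given by $(H_A)$ and let $l$ be its length, so $\delta(y)\leq\delta(x)\leq4l$. By (ii), a heavy point of $\gamma$ would separate $x$ and $y$. Hence no point of $\gamma$ is heavy. Choose consecutive points $x=z_0,z_1,\ldots,z_N=y$ on $\gamma$ such that the arc from $z_i$ to $z_{i+1}$ has length $\delta(z_i)/8$, the last arc being possibly shorter. Let $B_i=B(z_i,\delta(z_i)/8)$. Both $B_i$ and $B_{i+1}$ are contained in $B(z_i,\delta(z_i)/2)$ and have radii comparable to $\delta(z_i)$. Since $z_i$ is not heavy,
$$|u_{B_i}-u_{B_{i+1}}|\leq C_n\delta(z_i)^{1-n}\int_{B(z_i,\delta(z_i)/2)}(1+f)\,dx\leq C_n\delta(z_i).$$
Moreover $\sum_{i<N}\delta(z_i)\leq8l+\delta(z_{N-1})\leq8l+2\delta(y)\leq16l$. Adding these estimates and using \eqref{telescope} at both ends we get $|u(x)-u(y)|\leq C_nl$. Now (i) finishes the proof.
\end{proof}

\subsection{Gluing across bottlenecks}

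The balls $D(z,r_z)$ may overlap, so the partitions of $G$ that they induce need not be nested. Nevertheless, after enlarging one of them by a fixed factor we can always split off a set of mutually linked points.

\begin{lemma}[A farthest bottleneck]\label{Lem:leaf}
Let $S\subset G$ be a finite set containing two points which are not linked. Then there are a heavy point $z$ and a component $T$ of $\Omega\setminus D(z,4r_z)$ such that $\emptyset\neq S\cap T\neq S$ and any two points of $S\cap T$ are linked.
\end{lemma}

\begin{proof}
Fix $o\in S$ and let $\mathcal{Z}$ be the set of heavy points that separate $o$ from some point of $S$. A heavy point that separates two points of $S$ separates one of them from $o$, so it belongs to $\mathcal{Z}$. In particular, $\mathcal{Z}\neq\emptyset$.

Take a compact connected set $P$ with $S\subset P\subset\Omega$ and let $r_0=\frac12\min_P\delta$. For $z\in\mathcal{Z}$ the ball $D(z,r_z)$ meets $P$. By \eqref{deltaball} and \eqref{radii} this implies that $r_z\geq r_0$, and that the function
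$$h(z)=\rho(o,z)+r_z$$
is bounded on $\mathcal{Z}$. Choose $z\in\mathcal{Z}$ with $h(z)>\sup_{\mathcal{Z}}h-r_0$, and a point $x\in S$ which $z$ separates from $o$. By \eqref{good2}, $x$ belongs to a component $T$ of $\Omega\setminus D(z,4r_z)$. This set is contained in the component of $x$ in $\Omega\setminus D(z,r_z)$. Therefore $o\notin T$, and every curve from $o$ to a point $y\in T$ meets $D(z,r_z)$. From \eqref{through},
\begin{equation}\label{far}
\rho(o,y)\geq\rho(o,z)+4r_z-2r_z=h(z)+r_z>\sup_{\mathcal{Z}}h,\quad\hbox{for all}~y\in T.
\end{equation}
Suppose that a heavy point $w$ separates two points of $S\cap T$. Then $w\in\mathcal{Z}$ and, since $T$ is connected, $D(w,r_w)$ contains a point $y\in T$. But then $\rho(o,y)\leq h(w)$, in contradiction with \eqref{far}.
\end{proof}

\begin{lemma}[Gluing]\label{Lem:gluing}
For every finite set $S\subset G$ there is $g:S\to\R$ such that, for $x,y\in S$,
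\begin{equation}\label{glue1}
|g(x)-g(y)|\leq2L\rho(x,y),
\end{equation}
and
\begin{equation}\label{glue2}
g(x)-g(y)=u(x)-u(y),\quad\hbox{if}~|x-y|\leq\delta(x)/2.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the number of points of $S$. If all pairs of points are linked, then $g=u$ works by Lemma \ref{Lem:linked}. Otherwise take $z$ and $T$ from Lemma \ref{Lem:leaf} and let $S'=S\cap T$, $S''=S\setminus T$. The induction hypothesis provides $g$ on $S''$, while $u$ is $L$-Lipschitz on $S'$. By extending each of these two functions to the point $z$ we find numbers $a,b$ such that
$$|g(y)-a|\leq2L\rho(y,z),\quad y\in S'',\qquad|u(x)-b|\leq L\rho(x,z),\quad x\in S'.$$
Define $g=u-b+a$ on $S'$. Only the pairs with one point in each of $S'$ and $S''$ have to be checked.

Let $x\in S'$ and $y\in S''$. Every curve from $x$ to $y$ meets $D(z,4r_z)$. Hence, by \eqref{through} and \eqref{good2},
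$$\rho(x,y)\geq\rho(x,z)+\rho(y,z)-8r_z\geq\tfrac12\rho(x,z)+\rho(y,z).$$
It follows that
$$|g(x)-g(y)|\leq L\rho(x,z)+2L\rho(y,z)\leq2L\rho(x,y),$$
which is \eqref{glue1}, with no loss in the constant.

Next let $x,y\in S$ with $|x-y|\leq\delta(x)/2$. If the segment $[x,y]$ contained a point $w\in D(z,4r_z)$, then \eqref{deltaball} would give $\delta(x)/2\leq\delta(w)\leq5r_z$, and so $\rho(x,z)\leq9r_z$. This is excluded by \eqref{good2}. Thus $x$ and $y$ are both in $S'$ or both in $S''$, and \eqref{glue2} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:truncation}]
If $G$ is empty we take $g=0$. Otherwise fix $o\in G$ and consider the compact product space
$$\prod_{x\in G}[-2L\rho(x,o),2L\rho(x,o)].$$
For each pair $x,y\in G$, conditions \eqref{glue1} and \eqref{glue2} define a closed subset of it. These sets have the finite intersection property: apply Lemma \ref{Lem:gluing} to a finite set containing $o$, subtract $g(o)$, and set the other coordinates equal to zero. Hence there is $g:G\to\R$ which satisfies \eqref{glue1} and \eqref{glue2} for all $x,y\in G$. Extend it to a $2L$-Lipschitz function on $(\Omega,\rho)$. Then $g$ is locally Lipschitz and $\|\nabla g\|_\infty\leq2L$.

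Countably many of the balls $B(x,\delta(x)/2)$, $x\in G$, cover $G$. By \eqref{glue2}, $g-u$ is constant on the intersection of $G$ with each of them. The gradient of a Sobolev function vanishes almost everywhere on each of its level sets, so $\nabla g=\nabla u$ almost everywhere in $G$. Lemma \ref{Lem:good} now gives \eqref{truncation}.
\end{proof}

\section{Interpolation of the homogeneous spaces and the Neumann problem}\label{Sec:interpolation}

In this section $\Omega$ satisfies $(H_A)$. The exponents are always related by
\begin{equation}\label{exponents}
1\leq p_0<p_1\leq\infty,\quad0<\theta<1,\quad\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}.
\end{equation}
Equalities between spaces hold with equivalence constants depending only on $n$, $A$ and the exponents.

\subsection{The real method}

\begin{theorem}[Real interpolation]\label{Thm:real}
For all $u\in W^{1,1}_{\rm loc}(\Omega)$ and $t>0$,
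\begin{equation}\label{Kformula}
\int_0^t|\nabla u|^*\,ds\leq K(t,u;\dW^{1,1}(\Omega),\dW^{1,\infty}(\Omega))\leq C_{n,A}\int_0^t|\nabla u|^*\,ds.
\end{equation}
For $1\leq q\leq\infty$, the space $(\dW^{1,p_0}(\Omega),\dW^{1,p_1}(\Omega))_{\theta,q}$ consists of the functions with gradient in the Lorentz space $L^{p,q}(\Omega)$. In particular,
$$(\dW^{1,p_0}(\Omega),\dW^{1,p_1}(\Omega))_{\theta,p}=\dW^{1,p}(\Omega).$$
\end{theorem}

\begin{proof}
The left hand side of \eqref{Kformula} equals $K(t,|\nabla u|;L^1,L^\infty)$, which gives the first inequality. For the second one we may assume that $\lambda=t^{-1}\int_0^t|\nabla u|^*\,ds$ is positive and finite. Since $|\nabla u|^*(t)\leq\lambda$, the set $\{|\nabla u|>\lambda\}$ has measure at most $t$, and the integral of $|\nabla u|$ over it is at most $t\lambda$. Let $g$ be as in Theorem \ref{Thm:truncation} and $E=\{\nabla g\neq\nabla u\}$. Then $|E|\leq Ct$ and
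$$\|\nabla(u-g)\|_1+t\|\nabla g\|_\infty\leq\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx+C\lambda|E|+Ct\lambda\leq Ct\lambda.$$
This proves \eqref{Kformula}. The remaining assertions follow for $p_0=1$, $p_1=\infty$ from $(L^1,L^\infty)_{\theta,q}=L^{p,q}$, and in general from the reiteration theorem \cite[Theorem~3.5.3]{Bergh-Lofstrom}.
\end{proof}

\begin{remark}[Density]
Let $u\in\dW^{1,p}(\Omega)$, $1\leq p<\infty$. Let $g_\lambda$ be its truncation at height $\lambda$ and $E_\lambda=\{\nabla g_\lambda\neq\nabla u\}$. By \eqref{truncation}, $\lambda^p|E_\lambda|\leq C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^p\,dx\to0$ as $\lambda\to\infty$. Therefore $\|\nabla(u-g_\lambda)\|_p\to0$. This is the homogeneous form of the density theorems of \cite{Koskela-Zhang,KRZ}.
\end{remark}

\subsection{The complex method}

Here it is important that the gradient is left unchanged outside of a small set. This allows us to use the analytic families that A. P. Calder\'on and A. Torchinsky \cite{Calderon-Torchinsky} employed for Hardy spaces.

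\begin{theorem}[Complex interpolation]\label{Thm:complex}
If $p_1<\infty$, then
$$[\dW^{1,p_0}(\Omega),\dW^{1,p_1}(\Omega)]_\theta=\dW^{1,p}(\Omega).$$
Moreover, $\dW^{1,1}(\Omega)\cap\dW^{1,\infty}(\Omega)$ is dense in $\dW^{1,p}(\Omega)$ for $1<p<\infty$.
\end{theorem}

\begin{proof}
Call $X$ the space on the left hand side. By interpolating the map $u\mapsto\nabla u$ we get $X\subset\dW^{1,p}(\Omega)$. Conversely, let $u\in\dW^{1,p}(\Omega)$. For $k\in\Z$ let $g_k$ be the truncation of $u$ at height $2^k$, and put
$$E_k=\{\nabla g_k\neq\nabla u\},\quad F_k=E_k\cup E_{k+1},\quad b_k=g_{k+1}-g_k.$$
Then $|\nabla b_k|\leq C2^k\chi_{F_k}$. Since $p>1$,
\begin{equation}\label{sumF}
\sum_{k\in\Z}2^{kp}|F_k|\leq C\sum_{k\in\Z}2^{k(p-1)}\int_{\{|\nabla u|>2^k\}}|\nabla u|\,dx\leq C\|\nabla u\|_p^p.
\end{equation}
In particular, $b_k\in\dW^{1,1}(\Omega)\cap\dW^{1,\infty}(\Omega)$. Let $I\subset\Z$ be finite and $\sigma=\sum_{k\in I}2^{kp}|F_k|$. We claim that
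\begin{equation}\label{block}
\Big\|\sum_{k\in I}b_k\Big\|_X\leq C\sigma^{1/p}.
\end{equation}
We may assume $\sigma>0$. For $0\leq\operatorname{Re}\zeta\leq1$ define
$$\alpha(\zeta)=p\Big(\frac{1-\zeta}{p_0}+\frac{\zeta}{p_1}\Big),\qquad
\Phi(\zeta)=e^{(\zeta-\theta)^2}\sigma^{(1-\alpha(\zeta))/p}\sum_{k\in I}2^{k(\alpha(\zeta)-1)}b_k.$$
This is an admissible analytic function and $\Phi(\theta)=\sum_{k\in I}b_k$. A sum of distinct terms of a geometric progression is comparable with its largest term. Hence, on the line $\operatorname{Re}\zeta=j$, $j=0,1$,
$$|\nabla\Phi(\zeta)|\leq C\sigma^{\frac1p-\frac1{p_j}}\sum_{k\in I}2^{kp/p_j}\chi_{F_k}
\leq C\sigma^{\frac1p-\frac1{p_j}}\Big(\sum_{k\in I}2^{kp}\chi_{F_k}\Big)^{1/p_j}.$$
Thus $\|\nabla\Phi(\zeta)\|_{p_j}\leq C\sigma^{1/p}$ on that line, and \eqref{block} follows.

By \eqref{sumF} and \eqref{block}, the series $\sum_kb_k$ converges in $X$ to an element of norm at most $C\|\nabla u\|_p$. Its symmetric partial sums are $g_{N+1}-g_{-N}$. Their gradients tend to $\nabla u$ in measure, because $|E_{N+1}|\to0$ and $\|\nabla g_{-N}\|_\infty\to0$. So the sum of the series is $u$, and both assertions are proved.
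\end{proof}

\subsection{A Meyers estimate for the Neumann problem}

We obtain a global estimate of the type of \cite{Meyers}, without any regularity of the boundary.

\begin{corollary}[Neumann problem]\label{Cor:Neumann}
Let $a(x)$ be a measurable matrix on $\Omega$ with $|a(x)\xi|\leq\mu|\xi|$ and $\operatorname{Re}(a(x)\xi\cdot\bar\xi)\geq\mu^{-1}|\xi|^2$ for all $\xi\in\mathbb{C}^n$. There are $\e,C>0$, depending only on $n$, $A$ and $\mu$, with the following property. If $|p-2|<\e$ and $F\in L^p(\Omega;\mathbb{C}^n)$, then there is a unique $u\in\dW^{1,p}(\Omega)$ such that
$$\int_\Omega a\nabla u\cdot\nabla\varphi\,dx=\int_\Omega F\cdot\nabla\varphi\,dx,\quad\hbox{for all}~\varphi\in\dW^{1,p'}(\Omega),$$
and $\|\nabla u\|_p\leq C\|F\|_p$.
\end{corollary}

\begin{proof}
We use Shneiberg's theorem \cite{Shneiberg} in the quantitative form given in the appendix of \cite{ABES}. It says the following. Suppose that $\mathcal{L}:X_j\to Y_j$, $j=0,1$, has norm at most $M$, and that $\mathcal{L}:[X_0,X_1]_{\theta}\to[Y_0,Y_1]_{\theta}$ has an inverse of norm at most $M$ for $\theta=1/2$. Then it has an inverse of norm at most $C$ for $|\theta-1/2|<\eta$, where $C$ and $\eta$ depend only on $M$.

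Take $X_0=\dW^{1,3/2}(\Omega)$, $X_1=\dW^{1,3}(\Omega)$, $Y_0=X_1'$ and $Y_1=X_0'$. Let $\mathcal{L}u$ be the functional $\varphi\mapsto\int_\Omega a\nabla u\cdot\nabla\varphi\,dx$. The spaces $X_j$ are reflexive, and $X_0\cap X_1$ is dense in both of them. By Theorem \ref{Thm:complex} and the duality theorem \cite[Section~4.5]{Bergh-Lofstrom},
$$[X_0,X_1]_\theta=\dW^{1,p}(\Omega),\qquad[Y_0,Y_1]_\theta=\dW^{1,p'}(\Omega)'.$$
The proof of Theorem \ref{Thm:complex} shows that the constants are uniform for $\theta$ near $1/2$. At $\theta=1/2$ we have $p=2$, and $\mathcal{L}$ is invertible by the Lax--Milgram lemma.
\end{proof}

\section{The inhomogeneous spaces and failure of interpolation}\label{Sec:failure}

\subsection{The role of the Poincar\'e inequality}

Let $|\Omega|<\infty$ and $1\leq r<\infty$. We say that $\Omega$ satisfies $(P_r)$ if
$$\inf_{c\in\mathbb{C}}\|v-c\|_r\leq C\|\nabla v\|_r,\quad\hbox{for all}~v\in W^{1,1}_{\rm loc}(\Omega).$$
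We look at the estimate
\begin{equation}\label{Kr}
K(t,u;W^{1,r}(\Omega),W^{1,\infty}(\Omega))\leq CK(t,|u|+|\nabla u|;L^r,L^\infty),\quad u\in W^{1,r}(\Omega),~t>0.
\end{equation}
The reverse estimate is always true, so for $r=1$ this is formula \eqref{DS}.

\begin{theorem}[Inhomogeneous spaces]\label{Thm:inhomogeneous}
Let $\Omega$ have finite measure and satisfy $(H_A)$.
\begin{enumerate}[$(1)$]
\item If $(P_r)$ holds, then so does \eqref{Kr}, and $(W^{1,p_0}(\Omega),W^{1,p_1}(\Omega))_{\theta,p}=W^{1,p}(\Omega)$ for all exponents as in \eqref{exponents} with $p_0\geq r$.
\item If \eqref{Kr} holds, and $(P_q)$ holds for some $q\in(r,\infty)$, then $(P_r)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to consider real functions.

\smallskip

\noindent$(1)$ Let $u\neq0$, $F=|u|+|\nabla u|$ and $\lambda=4t^{-1}K(t,F;L^r,L^\infty)$. Write $F=F_0+F_1$ with $\|F_0\|_r+t\|F_1\|_\infty\leq t\lambda/2$. Then $F\leq2|F_0|$ on $\{F>\lambda\}$, so
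\begin{equation}\label{tail}
\int_{\{F>\lambda\}}F^r\,dx\leq(t\lambda)^r.
\end{equation}
Let $g$ be the truncation of $u$ at height $\lambda$. By \eqref{truncation} and \eqref{tail} we have $|\{\nabla g\neq\nabla u\}|\leq Ct^r$, and hence $\|\nabla(u-g)\|_r\leq Ct\lambda$. By $(P_r)$, after adding a constant to $g$ we also have $\|u-g\|_r\leq Ct\lambda$. The set
$$E=\{|g|>2\lambda\}\subset\{|u|>\lambda\}\cup\{|u-g|>\lambda\}$$
therefore has measure at most $Ct^r$. Let $\tilde g=\max\{\min\{g,2\lambda\},-2\lambda\}$. Then $\|\tilde g\|_{W^{1,\infty}}\leq C\lambda$ and, by \eqref{tail},
$$\|u-\tilde g\|_{W^{1,r}}\leq\|u-g\|_{W^{1,r}}+C\Big(\int_E(F+\lambda)^r\,dx\Big)^{1/r}\leq Ct\lambda.$$
This is \eqref{Kr}. The interpolation identity follows as in Theorem \ref{Thm:real}.

\smallskip

\noindent$(2)$ Let $u\in W^{1,r}(\Omega)$ be nonzero, with $0\leq u\leq1$ and $|\{u=0\}|\geq|\Omega|/2$. For $t=\|\nabla u\|_r$ the right hand side of \eqref{Kr} is at most $Ct$. So there is $g$ with $\|u-g\|_{W^{1,r}}\leq Ct$ and $\|g\|_{W^{1,\infty}}\leq C$. The functions $u-g$ and $\nabla g$ are bounded by $C$ and have $L^r$ norm at most $Ct$. Thus
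$$\|u-g\|_q^q+\|\nabla g\|_q^q\leq Ct^r.$$
By $(P_q)$ there is a constant $c$ with $\|u-c\|_q^q\leq Ct^r$. Since $u$ vanishes on half of $\Omega$, also $|c|^q|\Omega|\leq Ct^r$. We conclude that
\begin{equation}\label{capacity}
|\{u=1\}|\leq\|u\|_q^q\leq C\|\nabla u\|_r^r.
\end{equation}
We finish with Maz'ya's truncation argument \cite{Mazya}. Let $v$ have median zero and $\nabla v\in L^r(\Omega)$. Applying \eqref{capacity} to $u=\min\{(2^{-k}v_\pm-1)_+,1\}$ we find
$$2^{kr}|\{v_\pm\geq2^{k+1}\}|\leq C\int_{\{2^k<v_\pm<2^{k+1}\}}|\nabla v|^r\,dx.$$
Summing over $k\in\Z$ gives $\|v\|_r\leq C\|\nabla v\|_r$.
\end{proof}

\subsection{Counterexamples}

Recall that an intermediate Banach space $X$ is an \emph{interpolation space} between $X_0$ and $X_1$ if every linear operator which is bounded on $X_0$ and on $X_1$ is bounded on $X$. In that case, by \cite[Theorem~2.4.2]{Bergh-Lofstrom}, there is $C$ such that all these operators satisfy
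\begin{equation}\label{uniform}
\|T\|_{X\to X}\leq C\max\{\|T\|_{X_0\to X_0},\|T\|_{X_1\to X_1}\}.
\end{equation}

\begin{theorem}[Failure of interpolation]\label{Thm:failure}
In each of the following cases there is a bounded domain $\Omega$ such that $X_p$ is not an interpolation space between $X_{p_0}$ and $X_{p_1}$ for any $1\leq p_0<p<p_1\leq\infty$:
\begin{enumerate}[$(a)$]
\item $X_p=W^{1,p}(\Omega)$, and $\Omega\subset\R^2$ is simply connected;
\item $X_p=\dW^{1,p}(\Omega)$, and $\Omega\subset\R^2$ is infinitely connected;
\item $X_p=\dW^{1,p}(\Omega)$, and $\Omega\subset\R^3$ is homeomorphic to a ball.
\end{enumerate}
\end{theorem}

The domains are variants of the classical rooms and passages, see \cite{Mazya}. Fix a sequence $q_j>1$, $j\geq1$, in which every rational number larger than $1$ occurs infinitely often, and put
$$t_j=10^{-j},\quad H_j=10^j,\quad l_j=t_j/H_j,\quad w_j=t_jH_j^{-q_j}.$$
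Notice that $w_j<l_j<t_j$. We need two lemmas.

\begin{lemma}\label{Lem:rankone}
Let $\Omega$ be bounded and let $X_p$, $1\leq p\leq\infty$, be either of the scales $W^{1,p}(\Omega)$, $\dW^{1,p}(\Omega)$. Let $v_j$ be positive numbers tending to zero and
$$N_j(p)=v_j^{1/p}\max\{1,H_j^{1-q_j/p}\}.$$
Suppose that there are $\phi_j\in X_\infty$ and linear functionals $\Lambda_j$ on $X_1$ such that
\begin{equation}\label{pair}
\Lambda_j\phi_j=1,\qquad\|\phi_j\|_{X_p}\leq CN_j(p),\qquad|\Lambda_ju|\leq\frac{C}{N_j(p)}\|u\|_{X_p},
\end{equation}
for all $j$, $p$ and $u\in X_p$. Then the conclusion of Theorem \ref{Thm:failure} holds.
\end{lemma}

\begin{proof}
Fix $p_0<p<p_1$ and define $\theta$ by \eqref{exponents}. Choose a rational $q\in(p_0,p_1)$ and consider only the indices with $q_j=q$. Define $m_j,r_j>0$ by the two equations
$$m_jr_j^{n/p_i}=N_j(p_i),\quad i=0,1.$$
Then $r_j^n\leq v_j\to0$. Fix $x_0\in\Omega$ and a nonzero $\psi\in C_c^\infty(B(0,1))$. For large $j$ the function $\psi_j(x)=m_jr_j\psi((x-x_0)/r_j)$ is supported in $\Omega$, and $\|\psi_j\|_{X_s}\sim m_jr_j^{n/s}$ for $s=p_0,p,p_1$. By \eqref{pair}, the operators $T_ju=(\Lambda_ju)\psi_j$ are uniformly bounded on $X_{p_0}$ and on $X_{p_1}$. On the other hand, testing with $\phi_j$,
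$$\|T_j\|_{X_p\to X_p}\geq c\,\frac{N_j(p_0)^{1-\theta}N_j(p_1)^\theta}{N_j(p)}=cH_j^\kappa,\qquad
\kappa=\min\Big\{\theta\Big(1-\frac{q}{p_1}\Big),(1-\theta)\Big(\frac{q}{p_0}-1\Big)\Big\}.$$
Since $\kappa>0$, inequality \eqref{uniform} fails.
\end{proof}

For $0<w<s$ let $V(s,w)\subset\R^2$ be the union of the sets
$$R^-=(0,s)\times(-s,0),\quad R^+=(0,s)\times(s,2s),\quad P=(0,w)\times(-s,2s).$$

\begin{lemma}\label{Lem:passage}
For $1\leq p\leq\infty$ and $u\in W^{1,p}(V(s,w))$,
$$|u_{R^+}-u_{R^-}|\leq5s(sw)^{-1/p}\|\nabla u\|_{L^p(V(s,w))}.$$
\end{lemma}

\begin{proof}
Join $(x,y)\in R^-$ to $(x,y+2s)\in R^+$ by the polygonal line with intermediate vertices $(wx/s,y)$ and $(wx/s,y+2s)$. Integrating the gradient along it and averaging over $R^-$ we get
$$|u_{R^+}-u_{R^-}|\leq\frac1s\int_{R^-\cup R^+}|\nabla u|+\frac1w\int_P|\nabla u|.$$
Now apply H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:failure}]
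In each case we verify \eqref{pair}. When describing the $j$-th piece of a domain we omit the index $j$ and use planar coordinates $(x,y)$ centered at the point $(5t_j,0)$. Each piece lies in, or over, the square $U=(-3t,3t)^2$. The closures of these squares are pairwise disjoint and are contained in the rectangle $Q=(0,1)\times(-1,1)$ of the original coordinates. They accumulate only at a point of $\partial Q$.

\smallskip

\noindent$(a)$ Let $\Omega$ be the union of the lower half of $Q$ and of the sets $V(t,w)$, one for each $j$. This domain is simply connected. Let $\Lambda u=u_{R^+}-u_{R^-}$. Let $\phi=\min\{y_+/t,1\}$ on $V(t,w)$ and $\phi=0$ elsewhere. Then $\Lambda\phi=1$ and, since $tw=t^2H^{-q}$ and $H=1/t$,
$$\|\phi\|_p\leq2t^{2/p},\qquad\|\nabla\phi\|_p=t^{2/p}H^{1-q/p}.$$
H\"older's inequality and Lemma \ref{Lem:passage} give, respectively,
$$|\Lambda u|\leq2t^{-2/p}\|u\|_p,\qquad|\Lambda u|\leq5t^{-2/p}H^{q/p-1}\|\nabla u\|_p.$$
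Thus \eqref{pair} holds with $v=t^2$.

\smallskip

\noindent$(b)$ Consider the wall $Z=[-t,2t]\times[0,l]$ and the $H$ channels $(il,il+w)\times[0,l]$, $0\leq i<H$, that cross it. Let $\Omega$ be obtained from $Q$ by removing, for each $j$, the points of $Z$ that are not in a channel. Put
$$S^-=(0,t)\times(-l,0),\quad S^+=(0,t)\times(l,2l),\quad\Lambda u=t^{-1}(u_{S^+}-u_{S^-}),$$
and
\begin{equation}\label{phi}
\phi(x,y)=\big(t-\dist((x,y),[0,t]^2)\big)_+\min\{y_+/l,1\}.
\end{equation}
Then $\Lambda\phi=1$. Outside of $Z$ we have $|\nabla\phi|\leq1$, and $\phi$ is supported in a set of area at most $9t^2$. In the channels, whose total area is $tw=t^2H^{-q}$, we have $|\nabla\phi|=H$. So $\|\nabla\phi\|_p\leq CN(p)$ with $v=t^2$.

We estimate $\Lambda u$ in two ways. First we go around the wall. Join $(x,y)\in S^-$ to $(x,y+2l)\in S^+$ by the polygonal line with intermediate vertices
$$(x,-t-x),\quad(-t-x,-t-x),\quad(-t-x,t+x),\quad(x,t+x).$$
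It lies in $U\setminus Z$. Averaging over $S^-$ gives
\begin{equation}\label{around}
|\Lambda u|\leq\frac{5}{t^2}\int_{U\setminus Z}|\nabla u|\leq Ct^{-2/p}\|\nabla u\|_{L^p(U\setminus Z)}.
\end{equation}
Next we go through the wall. The translates $V(l,w)+(il,0)$, $0\leq i<H$, are disjoint subsets of $\Omega$, and their squares tile $S^-$ and $S^+$. Averaging Lemma \ref{Lem:passage} over $i$ and using H\"older's inequality,
$$|\Lambda u|\leq5t^{-1}l(H l w)^{-1/p}\|\nabla u\|_p=5t^{-2/p}H^{q/p-1}\|\nabla u\|_p.$$
These two bounds complete the proof of \eqref{pair}.

\smallskip

\noindent$(c)$ Define $\tau:Q\to(0,1]$ by $\tau=w$ on $Z$ and $\tau=l$ on $\overline U\setminus Z$, for each $j$, and by $\tau=1$ elsewhere. This function is lower semicontinuous, so
$$\Omega=\{(x,y,\xi):(x,y)\in Q,~0<\xi<\tau(x,y)\}$$
is a domain. Take continuous functions $0=\tau_0<\tau_1<\cdots$ on $Q$ which increase to $\tau$. Mapping each vertical segment $[\tau_k,\tau_{k+1}]$ affinely onto $[k,k+1]$ gives a homeomorphism from $\Omega$ onto $Q\times(0,\infty)$.

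Let $\phi$ be the function \eqref{phi}, independent of $\xi$, and let
$$\Lambda u=t^{-1}\big(u_{S^+\times(0,l)}-u_{S^-\times(0,l)}\big).$$
Again $\Lambda\phi=1$. Put $v=t^2l$. The part of $\Omega$ over $Z$ has volume $3t l w=3vH^{-q}$, and there $|\nabla\phi|\leq2H$. In the rest of its support, which has volume at most $9v$, we have $|\nabla\phi|\leq1$. Thus $\|\nabla\phi\|_p\leq CN(p)$. By applying \eqref{around} in each plane where $\xi\in(0,l)$ is constant, and averaging, we get $|\Lambda u|\leq Cv^{-1/p}\|\nabla u\|_p$. Finally, for each fixed $x\in(0,t)$ the section of $\Omega$ contains $V(l,w)$, in the variables $(\xi,y)$. Averaging Lemma \ref{Lem:passage} over $x$,
$$|\Lambda u|\leq5t^{-1}l(t l w)^{-1/p}\|\nabla u\|_p=5v^{-1/p}H^{q/p-1}\|\nabla u\|_p.$$
Hence \eqref{pair} holds in this case too.
\end{proof}

\begin{remark}
The domain in $(a)$ also shows that $\{\nabla g\neq\nabla u\}$ cannot be replaced by $\{g\neq u\}$ in Theorem \ref{Thm:truncation}, in contrast with \eqref{classical}. Take $u=\phi_j$ with $q_j=2$, and $\lambda=1$. The right hand side of the measure estimate is then $Cw_j=Ct_j^3$, while the squares $R^\pm$ have area $t_j^2$. So for large $j$ the function $g$ would take the values $0$ and $1$ at two points at inner distance at most $5t_j$. This is incompatible with $\|\nabla g\|_\infty\leq C$.
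\end{remark}

\end{document}
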